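\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\Wass}{\mathsf W_2}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\setlist[enumerate]{label=\textup{(\roman*)}}
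\numberwithin{equation}{section}

\title{Exact Metastability and Propagation-of-Chaos Thresholds\\
for Mean-Field Diffusions with Arbitrary Free-Energy Landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a reversible system of $N$ mean-field diffusions on a compact manifold follows its McKean--Vlasov limit, for every smooth interaction and every temperature. On the circle, Banerjee located this time up to a factor $e^{o(N)}$, assuming finitely many critical orbits and distinct energies at the local minima. We remove both hypotheses, the restriction to the circle, and the factor $e^{o(N)}$. In the basin of any strict local-minimum orbit, propagation of chaos modulo symmetries holds at times $t_N$ if and only if $t_N/T_N\to0$, where $T_N$ is a Gibbs weight divided by a capacity. We show that $T_N=N^{O(1)}e^{ND^*}$, where the barrier $D^*$ is found by ranking wells of equal energy by singularity type. We also describe the critical scale $t\asymp T_N$ and characterize uniform-in-time propagation of chaos. Beyond a polynomial time we settle the question for every initial law, and we identify the law of the particles up to an exponentially small error in total variation. Finally, $T_N$ has no general formula of the form $N^a(\log N)^be^{ND^*}$: for a trigonometric interaction on the circle its prefactor has order $N^{-1/2}\log\log N$.
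\end{abstract}

\section{Introduction}

A solution of a McKean--Vlasov equation that approaches a local minimum of the free energy stays near it forever. The particle system it approximates is ergodic, and may eventually move elsewhere. This article identifies the time at which the two descriptions separate. For most interactions, including those of noisy transformers, it is hard to list the stationary states or to check that they are nondegenerate. We therefore look for an answer that assumes nothing about them.

\subsection{The model, symmetries and free energy}

Let $M$ be a compact connected Riemannian manifold of dimension $d\ge1$, without boundary, and let $\lambda$ be its normalized volume. Our only assumption on the interaction is
\begin{equation}\label{eq:W}
W\in C^{d+3}(M\times M),\qquad W(x,x')=W(x',x).
\end{equation}
For $x\in M^N$ put
\[
\mu^N_x=\frac1N\sum_{k}\delta_{x_k},\qquad H_N(x)=\frac1{2N}\sum_{k,l}W(x_k,x_l).
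\]
Let $X_t$ be the diffusion on $M^N$ with generator $\Delta-\nabla H_N\cdot\nabla$ and semigroup $P_t$, and write $\mu^N_t=\mu^N_{X_t}$. It is reversible for $\pi_N=Z_N^{-1}e^{-H_N}\lambda^{\otimes N}$. Its Dirichlet form is $\cE(f,g)=\pi_N(\nabla f\cdot\nabla g)$, and $\cE(f)=\cE(f,f)$. An external potential can be absorbed into $W$. So can an inverse temperature, after a linear change of time. For $d=1$, \eqref{eq:W} thus covers every model in \cite{Ban}.

For a kernel $K$ we write $K\mu=\int K(\cdot,x')\mu(\mathrm dx')$ and $K(\mu,\nu)=\nu(K\mu)$. The McKean--Vlasov equation and its free energy are
\begin{equation}\label{eq:MV}
\partial_t\mu_t=\Delta\mu_t+\nabla\cdot(\mu_t\nabla W\mu_t),\qquad
F(\mu)=\Ent(\mu\mid\lambda)+\tfrac12W(\mu,\mu).
\end{equation}
Let $\Gamma\mu$ be the probability measure proportional to $e^{-W\mu}\lambda$. We call $\mu$ \emph{critical} if $\mu=\Gamma\mu$. The space $\mathcal P(M)$ carries the Wasserstein distance $\Wass$, and $\|\cdot\|$ is the total variation norm. We use three classical facts.
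\begin{itemize}
\item If $X_0$ is independent of the noise and $\mu_0^N\to\mu_0$ in probability, then $\mu_t^N\to\mu_t$ in probability, uniformly on bounded time intervals; see \cite{Szn}.
\item For $t>0$, $\frac{\mathrm d}{\mathrm dt}F(\mu_t)=-I(\mu_t)$, where $I(\mu)=\int|\nabla\log\frac{\mathrm d\mu}{\mathrm d\Gamma\mu}|^2\dd\mu$.
\item Under $\pi_N$, $\mu^N_x$ satisfies a large deviation principle (LDP) with speed $N$ and rate $F-\min F$, by Sanov's theorem and Varadhan's lemma.
\end{itemize}

Fix a compact connected group $G$ of isometries with $W(gx,gx')=W(x,x')$ for $g\in G$. It may be trivial. We compare measures through
\[
d_G(\mu,\nu)=\min_{g\in G}\Wass(\mu,g_\#\nu).
\]

\subsection{Related work and comparison}

\paragraph{Metastable propagation of chaos.}
Tunnelling between mean-field equilibria was announced by Dawson and G\"artner \cite{DG}. For quadratic interactions, Bashiri and Menz \cite{BM} estimate transition times, and Monmarch\'e \cite{Mon1} proves propagation of chaos over exponentially long times. An Eyring--Kramers formula is proved in \cite{Mon2} for models whose barycenter is an autonomous diffusion. Chan-ashing and Cormier \cite{CC} prove confinement for a time $e^{cN}$ near a linearly stable equilibrium. They do not need reversibility, but do not find the optimal $c$.

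The closest result is that of Banerjee \cite[Theorems 2.1, 2.3 and 2.7]{Ban}, on the circle modulo rotations. He assumes that there are finitely many critical orbits and that the local minima have distinct energies. He shows that the approximation holds up to time $e^{N(D-\varepsilon)}$ and fails after $e^{N(D+\varepsilon)}$, where $D$ is the barrier to a lower minimum. When energies coincide he obtains two barriers $D^{\le}\le D$, and the range between them is left undecided \cite[Remark 2.4]{Ban}.

\paragraph{Reduced potentials and degenerate landscapes.}
Our function $U$ below is the renormalized potential used by Bauerschmidt, Bodineau and Dagallier \cite{BBD} and by Monmarch\'e \cite{Mon3} to prove log-Sobolev inequalities. The preference of mean-field Gibbs measures for the most degenerate minimizers goes back to Ellis and Newman \cite{EN}; see also \cite{Bol}. For analytic potentials on the torus, convergence of \eqref{eq:MV} was proved by \L ojasiewicz's method in \cite{CJS}. In a fixed dimension, Eyring--Kramers formulas are available for certain degenerate saddles \cite{BG} and for singular analytic wells \cite{WZ}. Reductions of small-noise processes to finite Markov chains appear in \cite{LLS} and, uniformly in time, in \cite{Ber}.

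\paragraph{Comparison with the present results.}
Theorems~\ref{thm:window} and~\ref{thm:poc} contain the three theorems of \cite{Ban} just cited, and also its Theorem~2.5 on the global basin. They need no landscape hypothesis, they decide what happens between $D^\le$ and $D$, and they replace the two exponential bounds by a necessary and sufficient condition. We still need compactness and reversibility. Also, if the limit of $\mu_t$ does not lie on a strict local-minimum orbit, we do not describe diverging times shorter than a certain power of $N$.

\section{Main Results}

Only \eqref{eq:W} is assumed. Constants $c,C>0$ do not depend on $N$, and estimates are asserted for all large $N$.

A \emph{well} is a connected component of the critical set all of whose points are local minimizers of $F$. Wells are $G$-invariant, because $G$ is connected.

\begin{proposition}[Wells and their weights]\label{prop:wells}
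The critical set has finitely many components, $F$ is constant on each, and every solution of \eqref{eq:MV} converges to a critical point $\mu_\infty$. Let $\cM_1,\dots,\cM_J$, $J\ge1$, be the wells, and put
\[
f_j=F(\cM_j),\qquad B_j^r=\{x\in M^N:\dist(\mu^N_x,\cM_j)<r\}.
\]
There are $a_j\in\mathbb Q$, $b_j\in\mathbb N_0$, $c_j>0$ and probability measures $\varpi_j$ on $\cM_j$ such that, for every small $r>0$,
\begin{equation}\label{eq:weights}
Z_N\pi_N(B_j^r)\sim c_jN^{a_j}(\log N)^{b_j}e^{-Nf_j},
\end{equation}
and the law of $\mu^N_x$ under $\pi_N(\cdot\mid B_j^r)$ converges to $\varpi_j$.
\end{proposition}

In particular, the wells that consist of one orbit are exactly the strict local-minimum orbits. Fix a sufficiently small $\eta_0>0$ and set
\[
B_j=B_j^{\eta_0},\qquad w_j=\pi_N(B_j),\qquad \pi_{N,j}=\pi_N(\cdot\mid B_j).
\]
The \emph{rivals} of a well $i$ are the other wells whose weight is not negligible compared with $w_i$:
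\[
\cR_i=\{j\ne i:\ (-f_j,a_j,b_j)\ge(-f_i,a_i,b_i)\text{ in lexicographic order}\}.
\]
Let $\Phi_{ij}$ be the infimum of $\sup_\gamma F$ over continuous paths $\gamma$ from $\cM_i$ to $\cM_j$. For open sets $S,S'\subset M^N$ with disjoint closures, let $\capa(S,S')$ be the minimum of $\cE(f)$ over $f\in H^1$ with $f\ge1$ on $S$ and $f\le0$ on $S'$. Define
\begin{equation}\label{eq:TN}
T_N=T_N(i)=\frac{w_i}{\capa(B_i,\bigcup_{j\in\cR_i}B_j)},\qquad
D_i^*=\min_{j\in\cR_i}\Phi_{ij}-f_i,
\end{equation}
and
\[
\kappa_N=\max_{j\in\cR_i}\frac{w_i}{w_j},\qquad
\ell_N=\sum_{j\notin\cR_i\cup\{i\}}\frac{w_j}{w_i}.
\]
If $\cR_i=\varnothing$, put $T_N=D_i^*=\infty$ and $\kappa_N=0$. By \eqref{eq:weights}, $\kappa_N$ is bounded and $\ell_N\to0$. The barriers $D_i^\le$ and $D_i$ of \cite{Ban} are obtained by replacing $\cR_i$ with $\{j\ne i:f_j\le f_i\}$ and with $\{j:f_j<f_i\}$. Hence $D_i^\le\le D_i^*\le D_i$.

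\subsection{Metastability}

\begin{theorem}[The exact metastable window]\label{thm:window}
Let $\cM_i$ be any well. For every small $r>0$ there are $\eta,c>0$ such that, with $\varepsilon_N=\ell_N+e^{-cN}$, for all $x\in B_i^\eta$ and all $t\ge0$,
\begin{gather}
e^{-t/T_N}-\varepsilon_N\le\PP_x(X_t\in B_i^r)\le
\frac{\kappa_N+e^{-(1+\kappa_N)t/T_N}}{1+\kappa_N}+\varepsilon_N,\label{eq:window}\\
\PP_x\Bigl(X_t\notin B_i^r\cup\bigcup_{j\in\cR_i}B_j^r\Bigr)\le\varepsilon_N.\label{eq:where}
\end{gather}
If $\cR_i\neq\varnothing$, then $0<D_i^*<\infty$ and
\begin{equation}\label{eq:poly}
N^{-C}e^{ND_i^*}\le T_N\le N^Ce^{ND_i^*}.
\end{equation}
\end{theorem}

\begin{remark}[The critical scale]
If no other well has the triple $(f_i,a_i,b_i)$, then $\kappa_N\to0$, and $\PP_x(X_t\in B_i^r)=e^{-t/T_N}+o(1)$ uniformly in $t$. If no other well has energy $f_i$, the error is exponentially small and $D_i^*=D_i$. This case contains \cite[Theorem 2.1]{Ban}.
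\end{remark}

The next result gives the whole law, whether or not there are ties. Let $h_j(x)$ be the probability that the process started at $x$ hits $B_j$ before every other $B_k$. Following the committor construction of \cite{Sch}, set $Q_N(j,k)=-\cE(h_j,h_k)/\pi_N(h_j)$.

\begin{theorem}[The law after a polynomial time]\label{thm:chain}
The matrix $Q_N$ generates a reversible Markov chain on $\{1,\dots,J\}$, and there are $p,c>0$ such that
\[
\sup_{x\in M^N}\ \sup_{t\ge N^p}\ \Bigl\|P_t(x,\cdot)-\sum_{j,k}h_j(x)\,e^{tQ_N}(j,k)\,\pi_{N,k}\Bigr\|\le e^{-cN}.
\]
\end{theorem}

\subsection{Propagation of chaos}

Suppose that $X_0$ is independent of the noise and that $\mu^N_0\to\mu_0$ in probability, where $\mu_0\in\mathcal P(M)$ is arbitrary. Put $\Delta_N(t)=d_G(\mu^N_t,\mu_t)$.

\begin{theorem}[The exact threshold for propagation of chaos]\label{thm:poc}
\leavevmode
\begin{enumerate}
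\item Suppose that $\mu_\infty$ lies on a strict local-minimum orbit $\cM_i$. For every sequence $t_N>0$, each of the statements
\[
\E\Delta_N(t_N)^2\to0,\qquad
\sup_{t\le t_N}\E\Delta_N(t)^2\to0,\qquad
\E\sup_{0<T\le t_N}\frac1T\int_0^T\Delta_N(t)^2\dd t\to0
\]
is equivalent to $t_N/T_N(i)\to0$. In particular, $\sup_{t\ge0}\E\Delta_N(t)^2\to0$ if and only if $\cR_i=\varnothing$.
\item There is $p=p(M,W)$ such that, for every $\mu_0$ and every sequence $t_N\ge N^p$, we have $\E\Delta_N(t_N)^2\to0$ if and only if three conditions hold: $\mu_\infty$ lies in a well $\cM_i$, the measure $\varpi_i$ is carried by the orbit of $\mu_\infty$, and $t_N/T_N(i)\to0$.
\end{enumerate}
\end{theorem}

In view of \eqref{eq:weights}, one would like to replace \eqref{eq:TN} by a formula $T_N\asymp N^a(\log N)^be^{ND_i^*}$. This is false, even on the circle.

\begin{theorem}[An iterated logarithm]\label{thm:loglog}
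There is an even trigonometric polynomial $W(x-x')$ on the circle with a strict local-minimum rotation orbit $\cM_i$ for which
\[
T_N(i)\asymp N^{-1/2}(\log\log N)\,e^{ND_i^*}.
\]
\end{theorem}

\subsection{Outline of the proofs}

\paragraph{Analyticity in place of finiteness.}
Entropy dominates all but finitely many attractive modes of $W$. The landscape of $F$ is therefore that of a function $U$ on $\R^n$, which is real analytic even if $W$ is not. This gives finitely many wells and their weights.

\paragraph{Counting slow modes.}
A comparison of Dirichlet forms shows that at most $J$ eigenvalues lie below $N^{-C}$. The $J$ measures $\pi_{N,j}$ are almost invariant and mutually singular, so they almost span the slow modes. Every initial law thus becomes a mixture of them in polynomial time. This step needs no information about saddles and no path-space large deviations.

\paragraph{Evolution of the mixture.}
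Testing the semigroup against equilibrium potentials gives differential inequalities for the weights of the mixture. Their errors do not accumulate in time.

\section{Applications and explicit interactions}

\subsection{The uniform phase and noisy transformers}

\begin{corollary}[Lifetime of the uniform phase]\label{cor:uniform}
Suppose that $G$ acts transitively and that $\lambda$ is linearly stable, meaning that $\lambda(\xi^2)+W(\xi\lambda,\xi\lambda)>0$ for every nonzero $\xi\in L^2(\lambda)$ of mean zero. Then $\{\lambda\}$ is a well $\cM_i$ with $a_i=b_i=0$, and every other well has $a_j\ge\frac12$. Hence $D_i^*=D_i^\le$ and, in the notation of Theorem~\ref{thm:window},
\[
\sup_{t\ge0}\bigl|\PP_x(X_t\in B_i^r)-e^{-t/T_N}\bigr|\le CN^{-1/2}.
\]
\end{corollary}

This applies to the noisy transformer $W(x,x')=-\beta\alpha^{-1}e^{\alpha x\cdot x'}$ on a sphere of any dimension, for all $\beta$ below the linear stability threshold. Its phase transitions are studied in \cite{MR1,MR2}. On the circle, the conclusions of \cite[Section 3.3.1]{Ban} for this model were conditional on two landscape hypotheses. The corollary also covers a discontinuous transition point below the stability threshold. There $\lambda$ is a global minimizer, and yet propagation of chaos in its basin fails at a finite exponential scale.

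\subsection{Wells of equal energy}

Neither of the two barriers of \cite{Ban} is the threshold in general.

\begin{proposition}\label{prop:tie}
There is an even trigonometric polynomial on the circle with strict local-minimum orbits $\cM_i,\cM_j$ such that $D_i^*<D_i$ and $D_j^\le<D_j^*$.
\end{proposition}

Sections~\ref{sec:U}--\ref{sec:mix} set up the landscape, the static estimates and the mixing estimates. Theorems~\ref{thm:window}, \ref{thm:chain} and~\ref{thm:poc} are proved in Sections~\ref{sec:meta} and~\ref{sec:poc}. The applications and Theorem~\ref{thm:loglog} are proved in Section~\ref{sec:ex}.

\section{An analytic finite-dimensional landscape}\label{sec:U}

Put $s=(d+3)/2$, and let $\|\cdot\|_{-s}$ be the dual norm of $H^s(M)$. Since $H^s\subset C^1$, the functionals $\psi\mapsto\psi(x)$ and $\psi\mapsto\xi\cdot\nabla\psi(x)$, $|\xi|=1$, have norm at most a constant $C_M$. Since $W\in H^{2s}(M^2)\subset H^s\otimes H^s$, the spectral theorem gives $W=\sum_k\theta_ke_k\otimes e_k$, with $(e_k)$ orthonormal in $H^s$, $\theta_k\neq0$ and $\sum\theta_k^2<\infty$. Each $e_k(x)=\theta_k^{-1}\langle W(x,\cdot),e_k\rangle_{H^s}$ is $C^2$, because $s\le d+1$.

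Given $\epsilon>0$, let $\phi:M\to\R^n$ list the functions $|\theta_k|^{1/2}e_k$ with $\theta_k<-\epsilon$. Take $\phi=0$ and $n=1$ if there are none. Then
\begin{equation}\label{eq:split}
W(x,x')=K(x,x')-\phi(x)\cdot\phi(x'),\quad
K(\sigma,\sigma)\ge-\epsilon\|\sigma\|_{-s}^2,\quad
\|\phi\|_\infty+\|K\|_\infty\le R_0,
\end{equation}
where $K$ is a bounded form on $H^{-s}$. Bessel's inequality gives $\sum e_k(x)^2\le C_M^2$, so \emph{$R_0$ does not depend on $\epsilon$}. We fix $\epsilon$ small in terms of $M$ and $R_0$. Only \eqref{eq:split} is used below, so for a trigonometric polynomial we may take any trigonometric splitting with $K$ positive semidefinite. By the choice of $\epsilon$ and Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
K(\sigma,\sigma)\ge-\tfrac14\|\sigma\|^2,\qquad
K(\mu-\nu,\mu-\nu)\ge-\tfrac12\Ent(\mu\mid\nu).
\end{equation}
For $y\in\R^n$ define
\[
F_y(\mu)=F(\mu)+\tfrac12|y-\mu(\phi)|^2,\qquad U(y)=\inf_\mu F_y(\mu).
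\]

\begin{lemma}[The reduced potential]\label{lem:U}
\leavevmode
\begin{enumerate}
\item $F_y$ has a unique minimizer $\nu_y$. Its density and $U$ are real analytic in $y$, we have $\nabla U(y)=y-\nu_y(\phi)$, and
\begin{equation}\label{eq:gap}
F_y(\mu)-U(y)=\Ent(\mu\mid\nu_y)+\tfrac12K(\mu-\nu_y,\mu-\nu_y).
\end{equation}
\item The maps $\mu\mapsto\mu(\phi)$ and $y\mapsto\nu_y$ are inverse homeomorphisms between the critical sets of $F$ and $U$. They preserve values, local minimality and the heights $\Phi_{ij}$.
\item These sets have finitely many components, and the functions are constant on each. Let $\cY_j\subset\R^n$ correspond to $\cM_j$. Near $\cY_j$ we have $U>f_j$ off $\cY_j$, and near $\cM_j$ we have $F>f_j$ off $\cM_j$. Every component of a set $\{U<h\}$ contains some $\cY_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Schauder's theorem gives a probability measure $\nu=z^{-1}e^{y\cdot\phi-K\nu}\lambda$. Substituting its density into the entropy gives, for every $\mu$,
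\begin{equation}\label{eq:Uformula}
F_y(\mu)=\Ent(\mu\mid\nu)+\tfrac12K(\mu-\nu,\mu-\nu)+\bigl[\tfrac12|y|^2-\log z-\tfrac12K(\nu,\nu)\bigr].
\end{equation}
By \eqref{eq:pinsker}, every such $\nu$ is the unique minimizer, and the bracket equals $U(y)$.

The equation $\psi=y\cdot\phi-K(e^\psi\lambda/\lambda(e^\psi))$ is analytic on $\R^n\times C(M)$. Its linearization in $\psi$ is $\xi\mapsto\xi+K\sigma$ with $\sigma=(\xi-\nu(\xi))\nu$, a compact perturbation of the identity. If $\xi+K\sigma=0$, then
$\Var_\nu\xi=-K(\sigma,\sigma)\le\frac14\Var_\nu\xi$, so $\sigma=0$ and $\xi=0$. The analytic implicit function theorem therefore applies. Differentiating $F_y$ in $y$ at the minimizer gives $\nabla U$.

(ii) If $y=\mu(\phi)$, the equation $\mu=\Gamma\mu$ is the fixed-point equation of $\nu_y$. This identifies the critical sets and their values. The other claims follow by mapping neighborhoods and paths in both directions, using
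\[
U(\mu(\phi))\le F(\mu),\qquad F(\nu_y)\le U(y).
\]

(iii) The critical set of $U$ is a real analytic set contained in $\{|y|\le R_0\}$. It is locally connected \cite{Loj}, so it has finitely many components. The gradient inequality \cite{Loj} states that near any $y_0$ we have $|U-U(y_0)|^\vartheta\le C|\nabla U|$ for some $\vartheta\in[\frac12,1)$. Hence $U$ is constant on each component.

Near $\cY_j$ we have $U\ge f_j$. A point of equality is a local minimizer, hence critical, hence in $\cY_j$. If $\mu$ is near $\cM_j$ and $F(\mu)\le f_j$, it follows that $y=\mu(\phi)\in\cY_j$ and $F_y(\mu)=U(y)$. Thus $\mu=\nu_y\in\cM_j$.

Finally, $U$ is coercive, so it attains its minimum over a component $S$ of $\{U<h\}$ inside $S$. The critical component of a minimizer lies in $S$ and consists of minimizers over $S$. It is therefore some $\cY_j$.
\end{proof}

\begin{lemma}[Convergence of the flow]\label{lem:conv}
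Every solution of \eqref{eq:MV} converges to a critical point.
\end{lemma}

\begin{proof}
Let $y=\mu(\phi)$ and $\sigma=\mu-\nu_y$. The measures $\Gamma\mu$ satisfy a uniform log-Sobolev inequality, by the Holley--Stroock lemma. Since $\log(\mathrm d\nu_y/\mathrm d\Gamma\mu)-K\sigma$ is constant,
\[
CI(\mu)\ge\Ent(\mu\mid\Gamma\mu)=\Ent(\mu\mid\nu_y)+K(\sigma,\sigma)+\Ent(\nu_y\mid\Gamma\mu).
\]
With \eqref{eq:pinsker}, \eqref{eq:gap} and $\nabla U(y)=\sigma(\phi)$, this gives
\begin{equation}\label{eq:slave}
|F(\mu)-U(y)|+\|\mu-\nu_y\|^2+|\nabla U(y)|^2\le CI(\mu).
\end{equation}
Let $f_\infty=\lim F(\mu_t)$ and $e(t)=F(\mu_t)-f_\infty$. By compactness, $|U-f_\infty|^\vartheta\le C|\nabla U|$ on $\{|U-f_\infty|\le c\}$, for some $c>0$ and $\vartheta\in[\frac12,1)$. Hence $e(t)^\vartheta\le CI(\mu_t)^{1/2}$ for large $t$. Indeed, this follows from \eqref{eq:slave} when $I(\mu_t)$ is small, and it is trivial otherwise.

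Thus $-(e^{1-\vartheta})'\ge cI(\mu_t)^{1/2}$ while $e>0$, and $\int_1^\infty I(\mu_t)^{1/2}\dd t<\infty$. Since $|\frac{\mathrm d}{\mathrm dt}\mu_t(\psi)|\le\|\nabla\psi\|_\infty I(\mu_t)^{1/2}$ for smooth $\psi$, the solution converges. Applying \eqref{eq:slave} along times with $I(\mu_t)\to0$ shows that the limit is critical.
\end{proof}

\section{Gibbs weights and Dirichlet forms}

\subsection{The auxiliary Gaussian field}

Let $x$ have law $\pi_N$, let $\xi$ be an independent standard Gaussian vector in $\R^n$, and put
\[
m(x)=\mu^N_x(\phi),\qquad Y=m(x)+N^{-1/2}\xi,\qquad \omega_N=(N/2\pi)^{n/2}/Z_N.
\]
Write $\zeta=\sqrt N(\mu^N_x-\nu_y)$. By \eqref{eq:split} and \eqref{eq:Uformula}, the law of $(x,Y)$ is
\[
\omega_N\,e^{-NU(y)}\,e^{-K(\zeta,\zeta)/2}\,\nu_y^{\otimes N}(\mathrm dx)\dd y.
\]
So $Y$ has density $\omega_NA_Ne^{-NU}$, where $A_N(y)=\nu_y^{\otimes N}(e^{-K(\zeta,\zeta)/2})$. Let $\pi_N^y$ be the law of $x$ given $Y=y$. Let $\cB_r\subset\R^n$ be the closed ball of radius $R_0+r$ about $0$.

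\begin{lemma}[The conditional measures]\label{lem:cond}
Locally uniformly in $y$, the functions $A_N$ converge to a positive continuous function, and $\Wass(\mu^N_x,\nu_y)\to0$ in $\pi_N^y$-probability. Moreover,
\begin{equation}\label{eq:PI}
\Var_{\pi_N^y}f\le C\pi_N^y(|\nabla f|^2),\qquad y\in\cB_2.
\end{equation}
\end{lemma}

\begin{proof}
Under $\nu_y^{\otimes N}$ we have $\E\|\zeta\|_{-s}^2\le C_M^2$, and one coordinate changes $\|\zeta\|_{-s}$ by at most $2C_M/\sqrt N$. McDiarmid's inequality gives $\E\exp(c_M\|\zeta\|_{-s}^2)\le2$, with $c_M$ depending only on $M$. For $\epsilon\le c_M$, the weight $e^{-K(\zeta,\zeta)/2}$ is therefore bounded in $L^2$.

Let $y_N\to y$. Couple each sample from $\nu_{y_N}$ maximally with a sample from $\nu_y$. The two fields $\zeta$ then differ by $O(\|\nu_{y_N}-\nu_y\|^{1/2})$ in $L^2$. By the central limit theorem in $H^{-s}$, $A_N(y_N)$ has a positive limit that depends only on $y$. This proves the first claim. The second follows from the $L^2$ bound and the law of large numbers.

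For \eqref{eq:PI} we use the argument of Helffer and Ledoux \cite{Led}, as adapted to convex mean-field energies in \cite{SW}. Let $L=\sum_kL_k$ be the Langevin generator of $\pi_N^y$, whose potential is $\frac1{2N}\sum K(x_k,x_l)-\sum y\cdot\phi(x_k)$. The oscillation of this potential in one coordinate is bounded in terms of $R_0$. So each $L_k$ has a spectral gap at least $\gamma=\gamma(M,R_0)>0$, whatever the other coordinates are. Integrate the cross terms by parts, and drop the terms $|\nabla_k\nabla_lf|^2$. This gives
\[
\pi_N^y\bigl((Lf)^2\bigr)\ge\gamma\,\pi_N^y(|\nabla f|^2)
+\frac1N\sum_{k\ne l}\pi_N^y\bigl(\nabla_1\nabla_2K(x_k,x_l)(\nabla_kf,\nabla_lf)\bigr).
\]
Apply \eqref{eq:split} to $\sigma:\psi\mapsto\sum_k\nabla_kf\cdot\nabla\psi(x_k)$ and subtract the diagonal terms. The last term is then at least $-(\epsilon C_M^2+C/N)\pi_N^y(|\nabla f|^2)$. For $\epsilon C_M^2\le\gamma/4$, the spectral gap of $L$ is at least $\gamma/2$.
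\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wells}]
The first sentence, and $J\ge1$, follow from Lemmas~\ref{lem:U} and~\ref{lem:conv}. Let $O_j$ be a small open neighborhood of $\cY_j$. The pair $(\mu_x^N,Y)$ satisfies an LDP with good rate $F_y(\mu)-\min F$. Suppose that $\dist(\mu,\cM_j)\le r$ or $y\in\overline O_j$. Then $F_y(\mu)\ge f_j$, with equality only if $y\in\cY_j$ and $\mu=\nu_y$. Hence the events $\{x\in B_j^r\}$ and $\{Y\in O_j\}$ agree up to an exponentially small relative error.

We now use the following consequence of resolution of singularities \cite[Section 7]{AGV}. Let $V\ge0$ be analytic and nowhere locally zero on an open set $O\subset\R^n$, and let $\chi\in C_c^\infty(O)$. Then $\int\chi e^{-NV}$ has an asymptotic expansion in the functions $N^{-a}(\log N)^b$, where $b\in\{0,\dots,n-1\}$ and $a$ runs through finitely many rational arithmetic progressions.

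Take $V=U-f_j$ on $O_j$, and first $\chi=1$ near $\cY_j$. The integral is at least $cN^{-n/2}$, so its expansion has a first nonzero term. Any other $\chi$ gives an integral of at most this order, so the ratio of the two integrals converges. Thus the normalized measures $e^{-NU}\one_{O_j}\dd y$ converge weakly to a probability measure on $\cY_j$. Lemma~\ref{lem:cond} now gives \eqref{eq:weights}. It also gives $\varpi_j$: weight this limit by $\lim A_N$, normalize, and take the image under $y\mapsto\nu_y$.
\end{proof}

\subsection{Slow eigenvalues and capacities}

Put $E_N(g)=\int_{\cB_2}|\nabla g|^2e^{-NU}\dd y$. If $g(y)=\pi_N^y(f)$, then $\nabla g=N\operatorname{Cov}_{\pi_N^y}(f,m)$. Apply \eqref{eq:PI} to $f$ and to $m$, noting that $|\nabla m|^2\le C/N$. We get $|\nabla g|^2\le CN\pi_N^y(|\nabla f|^2)$, and so
\begin{equation}\label{eq:transfer}
\omega_NE_N(g)\le CN\cE(f).
\end{equation}
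Let $\bar g(y)$ be the mean of $g$ over the ball of radius $1/N$ about $y$. The next lemma is a form of the path argument of Holley, Kusuoka and Stroock \cite{HKS}.

\begin{lemma}[Path estimate]\label{lem:path}
For $g\in H^1(\cB_2)$,
\begin{equation}\label{eq:moll}
\int_{\cB_1}\bigl(|\nabla\bar g|^2+N^2|g-\bar g|^2\bigr)e^{-NU}\dd y\le CE_N(g).
\end{equation}
If $y,y'\in\cB_1$ are joined by a path on which $U\le h$, then
$|\bar g(y)-\bar g(y')|^2\le N^Ce^{Nh}E_N(g)$.
\end{lemma}

\begin{proof}
On $\cB_2$, the function $NU$ changes by $O(1)$ over distances $O(1/N)$. Jensen's inequality, and integration along segments for $g-\bar g$, give \eqref{eq:moll}. They also give $|\nabla\bar g|^2\le CN^ne^{NU}E_N(g)$ on $\cB_{3/2}$. Since $U$ increases radially outside $\cB_0$, we may project the path into $\cB_1$. Follow it by touching lattice cubes of side $1/N$, and erase loops. This gives a polygonal path of length at most $CN^n$ on which $U\le h+C/N$. Integrate $\nabla\bar g$ along it.
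\end{proof}

\begin{proposition}[At most $J$ slow modes]\label{prop:spec}
The eigenvalues $0=\lambda_1\le\lambda_2\le\cdots$ of $\cE$ on $L^2(\pi_N)$ satisfy $\lambda_{J+1}\ge N^{-C}$.
\end{proposition}

\begin{proof}
Pick $y_j\in\cY_j$, put $g(y)=\pi_N^y(f)$, and impose on $f$ the $J$ linear conditions $\bar g(y_j)=0$. By Lemma~\ref{lem:U}(iii), every $y\in\cB_1$ is joined to some $y_j$ within $\{U<U(y)+1/N\}$. Lemma~\ref{lem:path} gives $\bar g(y)^2e^{-NU(y)}\le N^CE_N(g)$, and then $\int_{\cB_1}g^2e^{-NU}\le N^CE_N(g)$. Since $\PP(Y\in\cB_1\mid x)\ge\frac12$, \eqref{eq:PI} and \eqref{eq:transfer} give
\[
\pi_N(f^2)\le2\E\bigl[(\Var_{\pi_N^Y}f+g(Y)^2)\one_{\cB_1}(Y)\bigr]\le N^C\cE(f).
\]
The min--max principle completes the proof.
\end{proof}

\begin{proposition}[The threshold in finite dimensions]\label{prop:cap}
Let $\cR_i\ne\varnothing$, and let the $O_j$ be sufficiently small neighborhoods of the $\cY_j$. Let $\mathsf c_N$ be the infimum of $E_N(g)$ over $g$ equal to $1$ on $O_i$ and to $0$ on $O_j$ for all $j\in\cR_i$. Then
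\begin{equation}\label{eq:finite}
T_N\asymp\frac N{\mathsf c_N}\int_{O_i}e^{-NU}\dd y.
\end{equation}
Moreover, $0<D_i^*<\infty$ and \eqref{eq:poly} holds.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:U} gives $0<D_i^*<\infty$. Put $h_*=f_i+D_i^*$. For $j\in\cR_i\cup\{i\}$, let $S_j$ be the component of $\{U<h_*\}$ containing $\cY_j$. Then $S_j\neq S_i$ for $j\ne i$. We take $\eta_0$ so small that $m(B_j)$ lies in a fixed compact subset of $S_j$. We take $O_j\Subset S_j$ so small that $\dist(\nu_y,\cM_j)<\eta_0/2$ for $y\in O_j$. Lemma~\ref{lem:path} with $h=h_*+1/N$, and the test function $\min\{1,N\dist(y,S_i^c)\}$, show that
\begin{equation}\label{eq:cN}
N^{-C}e^{-Nh_*}\le\mathsf c_N\le CN^2e^{-Nh_*}.
\end{equation}

Write $\capa$ for the capacity in \eqref{eq:TN}, and let $f$ be its minimizer, which takes values in $[0,1]$. By Lemma~\ref{lem:cond}, $g(y)=\pi_N^y(f)$ is at least $\frac34$ on $O_i$ and at most $\frac14$ on $O_j$, $j\in\cR_i$. Truncating $2g-\frac12$ and using \eqref{eq:transfer}, we obtain $\omega_N\mathsf c_N\le CN\capa$.

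Conversely, let $g$ be admissible, with $0\le g\le1$ and $E_N(g)\le2\mathsf c_N$. Points of a compact subset of $S_j$ can be joined to $\cY_j$ below a fixed height less than $h_*$. By Lemma~\ref{lem:path} and \eqref{eq:cN}, $\bar g\to\one_{\{j=i\}}$ uniformly on compact subsets of $S_j\cap\cB_1$. Hence
\[
f(x)=\E\bigl[\bar g(m(x)+N^{-1/2}\xi);\,|\xi|\le\sqrt N\bigr]
\]
is at least $\frac34$ on $B_i$ and at most $\frac14$ on $B_j$, $j\in\cR_i$. By $|\nabla m|^2\le C/N$ and \eqref{eq:moll},
$\capa\le4\cE(f)\le CN^{-1}\omega_N\mathsf c_N$.

Since $w_i\asymp\omega_N\int_{O_i}e^{-NU}$, we have \eqref{eq:finite}. Together with \eqref{eq:cN} it gives \eqref{eq:poly}.
\end{proof}

\section{Localization at deterministic times}\label{sec:mix}

The tensor $\operatorname{Ric}+\nabla^2H_N$ is bounded below uniformly in $N$. Wang's Harnack inequality \cite{FYW} therefore gives, for every $\tau>0$, a constant $C_\tau$ independent of $N$ with
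\begin{equation}\label{eq:harnack}
(P_\tau f(x))^2\le e^{C_\tau d(x,x')^2}P_\tau(f^2)(x').
\end{equation}
For permutation-invariant $f$, we may replace $d(x,x')^2$ by $N\Wass(\mu_x^N,\mu^N_{x'})^2$. The idea of using such a bound to pass from Gibbs starts to fixed starts is taken from \cite[Lemma 11.3]{Ban}. We also use the following consequence of the spectral theorem:
\begin{equation}\label{eq:incr}
\E_{\pi_N}(f(X_t)-f(X_0))^2\le2t\,\cE(f).
\end{equation}

\begin{lemma}[Confinement]\label{lem:conf}
For every small $r>0$ there are $\eta,c>0$ such that
$\PP_x(X_t\notin B_j^r)\le(1+t)e^{-cN}$ for all $x\in B_j^\eta$ and $t\ge0$. The same bound holds for the initial law $\pi_N(\cdot\mid B_j^r)$.
\end{lemma}

\begin{proof}
Let $\chi_r$ be a fixed Lipschitz function of $\dist(\mu_x^N,\cM_j)$, equal to $1$ on $B_j^{r/2}$ and to $0$ off $B_j^r$. Then $|\nabla\chi_r|\le C$. The LDP and Lemma~\ref{lem:U}(iii) give
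\begin{equation}\label{eq:cut}
\cE(\chi_r)+\pi_N(B_j^r\setminus B_j^{r/2})\le e^{-c_1N}\pi_N(B_j^r)
\end{equation}
for some $c_1=c_1(r)>0$. By \eqref{eq:incr}, the probability that $X_t\notin B_j^r$ is at most $(1+2t)e^{-c_1N}$ when the initial law is $\pi_N(\cdot\mid B_j^r)$.

Next embed $M$ in a Euclidean space. The process $N^{-1}\sum_k|X^k_t-X^k_0|^2$ has bounded drift and quadratic variation at most $Ct/N$. It dominates $c\Wass(\mu_t^N,\mu_0^N)^2$. The exponential martingale inequality thus proves the lemma for $\eta\le r/2$ and $t\le\tau$, where $\tau=\tau(r)>0$ is small.

For $t\ge\tau$, fix a finite $\eta$-net of $\cM_j$. Given $x\in B_j^\eta$, choose $\nu$ in the net within $2\eta$ of $\mu_x^N$, and let $S=\{x':\Wass(\mu^N_{x'},\nu)<\eta\}$. The LDP gives $\pi_N(S\mid B_j^r)\ge e^{-o(N)}$. Apply \eqref{eq:harnack} to $f=P_{t-\tau}\one_{(B_j^r)^c}$, use $f^2\le f$, and average over $x'\in S$:
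\[
\PP_x(X_t\notin B_j^r)^2\le(1+2t)\exp\{9C_\tau\eta^2N-c_1N+o(N)\}.
\]
It remains to take $\eta$ small.
\end{proof}

Fix a small $r_0$ for which the closed $r_0$-neighborhoods of the wells are disjoint. We require $\eta_0$ to be smaller than the $\eta\le r_0/2$ that Lemma~\ref{lem:conf} gives for $r_0$.

\begin{proposition}[Local equilibrium in polynomial time]\label{prop:mix}
There are $p_0,c>0$ such that, with $s_N=N^{p_0}$ and $\delta=e^{-cN}$,
\begin{align}
\Bigl\|P_t(x,\cdot)-\sum_jP_t(x,B_j)\pi_{N,j}\Bigr\|&\le\delta,&&x\in M^N,\ t\ge s_N,\label{eq:mix1}\\
\|P_t(x,\cdot)-\pi_{N,j}\|&\le\delta,&&x\in\overline B_j,\ s_N\le t\le2s_N,\label{eq:mix2}\\
\|P_t(x,\cdot)-\pi_{N,j}P_t\|&\le\delta,&&x\in\overline B_j,\ t\ge s_N.\label{eq:mix3}
\end{align}
\end{proposition}

\begin{proof}
Integrate \eqref{eq:harnack} against $\pi_N(\mathrm dx')$. This shows that, for every probability measure $\nu$, the density of $\nu P_1$ has $L^2(\pi_N)$-norm at most $e^{CN}$. Let $\mathcal V$ be the $J$-dimensional space of measures $\psi\pi_N$, with $\psi$ in the span of the first $J$ eigenfunctions. By Proposition~\ref{prop:spec}, if $p_0$ is large, every $\nu P_{s_N}$ is within $e^{-N}$ of $\mathcal V$ in total variation.

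By stationarity, $\pi_{N,j}P_t\le\pi_N/w_j$, and the right side equals $\pi_{N,j}$ on $B_j$. Hence
\[
\|\pi_{N,j}P_{s_N}-\pi_{N,j}\|=2\,\pi_{N,j}P_{s_N}(B_j^c),
\]
which is exponentially small by Lemma~\ref{lem:conf}. So there are $v_j\in\mathcal V$ with $\|v_j-\pi_{N,j}\|\le e^{-cN}$. The $\pi_{N,j}$ are mutually singular, so $\|\sum\alpha_jv_j\|\ge\frac12\sum|\alpha_j|$. The $v_j$ therefore form a basis of $\mathcal V$, and an element of norm at most $2$ has coefficients with $\sum|\alpha_j|\le4$.

It follows that $\|\nu P_{s_N}-\sum\alpha_j\pi_{N,j}\|\le Ce^{-cN}$ for some numbers $\alpha_j$. Evaluating on $B_j$ identifies $\alpha_j$ up to the same error. Taking $\nu=P_{t-s_N}(x,\cdot)$ proves \eqref{eq:mix1}. Lemma~\ref{lem:conf} with $r=r_0$ then gives \eqref{eq:mix2}. This yields \eqref{eq:mix3} at $t=s_N$, and contraction extends it to later times. We decrease $c$ at each step.
\end{proof}

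\section{Metastability: Proofs of Theorems~\ref{thm:window} and~\ref{thm:chain}}\label{sec:meta}

Let $h$ be the minimizer for $\capa(S,S')$. It takes values in $[0,1]$, and it agrees almost everywhere with the probability of hitting $S$ before $S'$ \cite[Chapter 4]{FOT}. If $f\ge a$ on $S$ and $f\le b$ on $S'$, then $f-b-(a-b)h$ is an admissible direction of variation at $h$. Therefore
\begin{equation}\label{eq:VI}
\cE(f,h)\ge(a-b)\capa(S,S').
\end{equation}
Applying this to $-f$ gives the corresponding upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
The last assertion is in Proposition~\ref{prop:cap}. In particular $s_N/T_N$ is exponentially small, and Lemma~\ref{lem:conf} settles the times $t\le s_N$.

Let $t\ge s_N$. By \eqref{eq:mix3} we may start the process from $\pi_{N,i}$. By \eqref{eq:mix1} and the LDP we may replace each $B_j^r$ by $B_j$. Both changes cost exponentially small errors. Since $\pi_{N,i}P_t(B_j)\le w_j/w_i$, \eqref{eq:mix1} gives
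\begin{equation}\label{eq:rest}
\PP_{\pi_{N,i}}\Bigl(X_t\notin B_i\cup\bigcup_{j\in\cR_i}B_j\Bigr)\le\ell_N+\delta.
\end{equation}
This proves \eqref{eq:where}, and also \eqref{eq:window} when $\cR_i=\varnothing$.

Otherwise, let $h$ be the minimizer for the capacity in \eqref{eq:TN}, and put
\[
\psi_t=P_t\one_{B_i},\qquad u(t)=\pi_{N,i}(\psi_t),\qquad v(t)=\pi_{N,i}(P_th)=\pi_N(\psi_th)/w_i.
\]
By \eqref{eq:rest}, $u\le v\le u+\ell_N+\delta$. By \eqref{eq:mix3}, $|\psi_t-u|\le\delta$ on $B_i$. On $B_j$, $j\in\cR_i$, the same estimate and reversibility give
\[
0\le\psi_t\le\frac{w_i}{w_j}\,\pi_{N,i}P_t(B_j)+\delta\le\kappa_N(1-u)+\delta.
\]
Since $v'=-\cE(\psi_t,h)/w_i$, \eqref{eq:VI} yields
\[
-u-\delta\le T_Nv'\le\kappa_N-(1+\kappa_N)u+2\delta.
\]
Replace $u$ by $v$ on the left and by $v-\ell_N-\delta$ on the right. By \eqref{eq:mix2}, $1-\delta\le v(s_N)\le1$. Gronwall's lemma gives
\[
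e^{-t/T_N}-2\delta\le v(t)\le\frac{\kappa_N+e^{-(1+\kappa_N)(t-s_N)/T_N}}{1+\kappa_N}+\ell_N+3\delta.
\]
As $v-\ell_N-\delta\le u\le v$ and $s_N/T_N$ is exponentially small, \eqref{eq:window} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Write $Q=Q_N$, $B=\bigcup B_j$, $\bar w_j=\pi_N(h_j)$, and $c_{jk}=-\cE(h_j,h_k)$ for $j\neq k$. By \eqref{eq:VI}, $c_{jk}\ge0$. As $\sum h_j=1$, $Q$ is a generator, and it is reversible for $\bar w$. By \eqref{eq:cut} with $r=2\eta_0$, its entries are exponentially small.

\emph{Step 1: $h_j\pi_N/\bar w_j$ is close to $\pi_{N,j}$.}
Let $\sigma$ be the hitting time of $B$, and let $x\notin B$. Split according to the events $\{ks_N\le\sigma<(k+1)s_N\}$, and apply \eqref{eq:mix2} at time $\sigma$:
\[
h_j(x)\le2\sum_{k\ge0}\PP_x\bigl(X_{ls_N}\notin B\text{ for }0\le l\le k,\ X_{(k+2)s_N}\in B_j\bigr).
\]
Integrate against $\pi_N$ and reverse time. By \eqref{eq:mix1}, the $k$th probability contributes at most $w_j\delta^{k+1}$. Hence $\|h_j\pi_N/\bar w_j-\pi_{N,j}\|\le C\delta$.

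\emph{Step 2: An approximate backward equation.}
Let $|f|\le1$, $g_j(t)=\pi_N(h_jP_tf)/\bar w_j$ and $t\ge s_N$. By Step~1 and \eqref{eq:mix3}, the function $\psi_t=P_tf-\sum_kg_k(t)h_k$ is $O(\delta)$ on $B$. Differentiating gives
\[
g_j'=(Qg)_j-e_j/\bar w_j,\qquad e_j=\cE(\psi_t,h_j).
\]
For a set $S$ of wells, $\sum_{j\in S}h_j$ is the capacity minimizer between $S$ and the other wells. Thus \eqref{eq:VI} gives
\[
\Bigl|\sum_{j\in S}e_j\Bigr|\le C\delta\sum_{j\in S,\,k\notin S}c_{jk},
\qquad\text{and}\qquad\sum_je_j=0.
\]
Integrating over the level sets of a vector $\rho\in\R^J$, we get
\begin{equation}\label{eq:coarea}
\Bigl|\sum_j\rho_je_j\Bigr|\le C\delta\sum_{j<k}c_{jk}|\rho_j-\rho_k|.
\end{equation}

\emph{Step 3: The errors do not accumulate.}
Put $p_j(\tau)=e^{\tau Q}(i,j)$ and $\rho_j=p_j/\bar w_j$. Duhamel's formula and \eqref{eq:coarea} give
\[
\bigl|g_i(t)-(e^{(t-s_N)Q}g(s_N))_i\bigr|\le C\delta\sum_{j<k}\int_0^\infty c_{jk}|\rho_j-\rho_k|\dd\tau.
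\]
Suppose that $\rho_j>\rho_k$ at some time, and let $S=\{l:\rho_l\ge\rho_j\}$. At that time,
\[
c_{jk}(\rho_j-\rho_k)\le\sum_{l\in S,\,l'\notin S}c_{ll'}(\rho_l-\rho_{l'})=-\sum_{l\in S}p_l'\le\sum_l|p_l'|.
\]
By reversibility, $p_l'$ is a combination of at most $J$ real exponentials, so it changes sign at most $J-1$ times. As $0\le p_l\le1$, we have $\int_0^\infty|p_l'|\le J$. The Duhamel error is therefore $O(\delta)$, uniformly in $t$.

By \eqref{eq:mix2}, $g_k(s_N)=\pi_{N,k}(f)+O(\delta)$. Also, $e^{\tau Q}-\mathrm{Id}$ is exponentially small for $\tau\le s_N$. This proves the estimate for $x\in\overline B_i$ and $t\ge s_N$. For general $x$ and $t\ge2s_N$, apply the strong Markov property at $\sigma$, noting that $\PP_x(\sigma>s_N)\le\delta$.
\end{proof}

\section{Propagation of chaos: Proof of Theorem~\ref{thm:poc}}\label{sec:poc}

\begin{proof}[Proof of part \textup{(i)}]
Here $d_G(\cdot,\mu_\infty)=\dist(\cdot,\cM_i)$. Fix a small $r$, and take $\eta\le\min\{r,\eta_0\}$ as in Theorem~\ref{thm:window} and Lemma~\ref{lem:conf}. Choose $t_0$ with $\dist(\mu_t,\cM_i)<\eta/2$ for $t\ge t_0$. The finite-time limit controls $\Delta_N$ on $[0,t_0+1]$, and gives $\PP(X_{t_0}\in B_i^\eta)\to1$. We restart the process at $t_0$.

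If $t_N/T_N\to0$, then \eqref{eq:window} gives $\sup_{t\le t_N}\PP(\Delta_N(t)\ge2r)\to0$. Since $r$ is arbitrary and $\Delta_N$ is bounded, the first two statements hold. If $t_N/T_N\ge a>0$ along a subsequence, then along it
\[
\PP(\Delta_N(t_N)\ge r/2)\ge\frac{1-e^{-a}}{1+\kappa_N}-o(1),
\]
so both fail. The third statement implies the first at some times $t_N'\in[t_N/2,t_N]$. Hence it also forces $t_N/T_N\to0$.

It remains to prove the third statement when $t_N/T_N\to0$. Put $Z_t=\one\{X_t\notin B_i^r\}$. It suffices to show that $\sup_{1\le T\le t_N}T^{-1}\int_0^TZ_t\dd t\to0$ in probability, uniformly over starting points in $B_i^\eta$. Lemma~\ref{lem:conf} gives $\E\int_0^{s_N+1}Z_t\dd t\to0$. So by \eqref{eq:mix2} we may start from $\pi_{N,i}$. For a Borel set $S$, the maximal ergodic inequality under $\pi_N$ gives
\[
\PP_{\pi_{N,i}}\Bigl(\sup_{T>0}\frac1T\int_0^T\one_S(X_t)\dd t>a\Bigr)\le\frac{\pi_N(S)}{a\,w_i}.
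\]
If $\cR_i=\varnothing$, take $S=(B_i^r)^c$, and we are done. Otherwise take $S=\bigcup_{j\notin\cR_i\cup\{i\}}B_j$, so that the right side is $\ell_N/a$. The remainder $Z_t'=Z_t\one_{S^c}(X_t)$ has mean at most $2t/T_N+e^{-cN}$. Indeed, \eqref{eq:incr} bounds the probability of the rival wells, and Lemma~\ref{lem:conf} and \eqref{eq:mix1} bound the rest. Since $\log t_N\le CN$ by \eqref{eq:poly},
\[
\E\sup_{1\le T\le t_N}\frac1T\int_0^TZ_t'\dd t\le\int_0^{t_N}\frac{\E Z_t'}{\max\{1,t\}}\dd t\le\frac{2t_N}{T_N}+CNe^{-cN}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Take $p=p_0+1$. By \eqref{eq:mix1} and Proposition~\ref{prop:wells},
\[
\E\Delta_N(t_N)^2=\sum_j\PP(X_{t_N}\in B_j)\int d_G(\nu,\mu_\infty)^2\,\varpi_j(\mathrm d\nu)+o(1).
\]
The $j$th integral vanishes exactly when $\varpi_j$ is carried by the orbit of $\mu_\infty$. This forces $\mu_\infty\in\cM_j$, so it happens for at most one index $i$. Thus the sum tends to zero if and only if such an $i$ exists and $\PP(X_{t_N}\in B_i)\to1$. Restart at a fixed time as above. By \eqref{eq:window}, the last condition is equivalent to $t_N/T_N(i)\to0$.
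\end{proof}

\section{Applications and explicit interactions: proofs}\label{sec:ex}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
By transitivity $W\lambda$ is constant, so $\lambda$ is critical. Let $y_*=\lambda(\phi)$, and write $\nu_{y_*+tv}=(1+t\xi+O(t^2))\lambda$. Expanding $U(y)=F_y(\nu_y)$ gives
\[
\nabla^2U(y_*)(v,v)=\lambda(\xi^2)+W(\xi\lambda,\xi\lambda)+|v-\lambda(\xi\phi)|^2,
\]
which is positive for $v\ne0$. So $\{\lambda\}$ is a well, and Laplace's method gives $a_i=b_i=0$.

The only $G$-invariant probability measure is $\lambda$. Hence every other $\cY_j$ is a connected set with more than one point. Its $N^{-1/2}$-neighborhood has volume at least $cN^{-(n-1)/2}$, and there $U\le f_j+C/N$. Thus $Z_Nw_j\ge cN^{1/2}e^{-Nf_j}$. It follows that $\cR_i=\{j\ne i:f_j\le f_i\}$, that $\kappa_N=O(N^{-1/2})$, and that $\ell_N$ is exponentially small. Now apply \eqref{eq:window}.
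\end{proof}

\subsection{Prescribing a landscape on the circle}

Let $M=\R/2\pi\mathbb Z$. For $z\in\mathbb C^3$ write $(u,v,w)=(|z_1|^2,|z_2|^2,|z_3|^2)$. Rotations of the circle act on $z_1,z_2,z_3$ with frequencies $(k_1,k_2,k_3)=(1,20,400)$.

\begin{lemma}[Realization]\label{lem:real}
Let $V(u,v,w)$ be a real polynomial of degree at most $5$ with $V(0)=0$, and let $R>0$. For every small $\varrho>0$ there is an even trigonometric polynomial $W$, depending continuously on $V$, with the following property. In smooth equivariant coordinates $(z,q)$ on a region $\Omega=\{|z|\le R,\ |q|\le r_1\}\subset\cB_1$, whose center corresponds to $\lambda$,
\[
U=\varrho^{11}\widetilde V(z)+\Theta(z,q),\qquad c|q|^2\le\Theta\le C|q|^2,\qquad|\widetilde V-V|\le C\varrho|z|^{12}.
\]
Here $\Theta$ is convex in $q$, $\widetilde V$ is rotation invariant, and $\|\widetilde V-V\|_{C^2}\le C\varrho$. The constants $c,C,r_1$ do not depend on $\varrho$, and everything is uniform over bounded sets of $V$.
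\end{lemma}

\begin{proof}
\emph{Step 1: A family of interactions.}
For $\alpha\in\mathbb Z^3$ put $k_\alpha=\sum_l\alpha_lk_l$ and $|\alpha|=\sum_l|\alpha_l|$. Note that
\begin{equation}\label{eq:nonres}
k_\alpha=0,\ \alpha\ne0\quad\Longrightarrow\quad|\alpha|\ge21.
\end{equation}
From now on $\alpha\in\mathbb N_0^3$ and $1\le|\alpha|\le5$, and $e_1,e_2,e_3$ are the unit vectors. Take
\[
W=-2\sum_\alpha\theta_\alpha\cos k_\alpha(x-x'),\qquad\text{so that}\qquad
F=\Ent(\mu\mid\lambda)-\sum_\alpha\theta_\alpha|\hat\mu_\alpha|^2,
\]
where $\hat\mu_\alpha=\mu(e^{-ik_\alpha x})$. We work near the point $\theta^0$ with $\theta^0_{je_l}=1/j$ and all other entries zero. These are the coefficients of the Lebedev--Milin inequality, which is applied to such free energies in \cite{MR1}.

Use the splitting $\phi_\alpha=(2\theta_\alpha^+)^{1/2}e^{-ik_\alpha x}\in\mathbb C$, for which $K$ is positive semidefinite. The derivatives of $U$ near $0$ are bounded uniformly in $\theta$, by the implicit function argument of Lemma~\ref{lem:U}. Moreover,
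\[
U(y)=\tfrac12\sum_\alpha(1-\theta_\alpha^+)|y_\alpha|^2+O(|y|^3).
\]
Write $y_{e_l}=(2\theta_{e_l})^{1/2}z_l$, and let $y'$ collect the other coordinates. On a neighborhood of $0$ independent of $\theta$, $U$ is uniformly convex in $y'$. Let $U_\theta(z)$ be its minimum in $y'$, and let $q$ be the displacement of $y'$ from the minimizer. At the minimizer, $y_\alpha=\nu_y(\phi_\alpha)$ for $|\alpha|\ge2$. So $U_\theta(z)$ is the value of
\[
\mathcal G_{\theta,z}(\mu)=F(\mu)+\sum_l\theta_{e_l}|z_l-\hat\mu_{e_l}|^2
\]
at a critical point $\mu_{\theta,z}$ near $\lambda$. The Hessian of $\mathcal G_{\theta^0,0}$ at $\lambda$ is nondegenerate. Hence this critical point is locally unique, and $\mu_{\theta,z}$ and $U_\theta(z)$ are jointly analytic in $(\theta,z)$. By rotation invariance and \eqref{eq:nonres},
\[
U_\theta(z)=\sum_\alpha\mathcal T_\alpha(\theta)|z^\alpha|^2+O(|z|^{12}),
\]
where $\mathcal T$ is analytic.

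\emph{Step 2: $\mathcal T(\theta^0)=0$.}
Let $\rho_z$ be the probability density proportional to $\prod_l|1-z_le^{ik_lx}|^{-2}$. By \eqref{eq:nonres}, its Fourier coefficients and entropy can be computed up to $O(|z|^{12})$ as if the three angles $k_lx$ were independent. The formulas for the Poisson kernel give
\[
(\hat\rho_z)_\alpha=z^\alpha+O(|z|^{12}),\qquad
\Ent(\rho_z\mid\lambda)=\sum_l\sum_{j\ge1}\frac{|z_l|^{2j}}j+O(|z|^{12}).
\]
Hence $\mathcal G_{\theta^0,z}(\rho_z)=O(|z|^{12})$. Up to a constant, $\log\rho_z=2\operatorname{Re}\sum_{l,j}z_l^je^{ijk_lx}/j$. So $\rho_z$ solves the Euler--Lagrange equation of $\mathcal G_{\theta^0,z}$ up to $O(|z|^6)$. By nondegeneracy, the density of $\mu_{\theta^0,z}$ is $\rho_z+O(|z|^6)$ in the uniform norm. The two values of $\mathcal G_{\theta^0,z}$ therefore differ by $O(|z|^{12})$, and $\mathcal T(\theta^0)=0$.

\emph{Step 3: $\mathcal T$ is a local diffeomorphism.}
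Differentiate $\mathcal G$ in $\theta$ at its critical point. By Step~2,
\[
\partial_{\theta_\alpha}U_\theta(z)\big|_{\theta^0}=-|z^\alpha|^2+O(|z|^{|\alpha|+6}).
\]
Since $|\alpha|+6>2|\alpha|$, the matrix $D\mathcal T(\theta^0)$ is triangular when the indices are ordered by degree, with diagonal entries $-1$. The polynomial $\varrho^{11}V(z/\varrho)$ has coefficients $O(\varrho)$, so they equal $\mathcal T(\theta)$ for some $\theta$ near $\theta^0$. Rescale $z$, and put $\widetilde V(z)=\varrho^{-11}U_\theta(\varrho z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tie}]
Apply Lemma~\ref{lem:real} with $R=2$ to $V=u(u-1)^2+\tau u+v+w$, for $\tau$ in a small interval about $0$. The critical orbits of $V$ are the origin and two circles in $\{v=w=0\}$, with $u$ near $\frac13$ and near $1$. They are nondegenerate modulo rotations, so for small $\varrho$ the same description holds for $\widetilde V$. Thus $\Omega$ contains exactly two wells: the origin, labeled $i$, and the outer circle, labeled $j$.

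By the intermediate value theorem we can choose $\tau$ with $f_j=f_i=0$. As in the proof of Corollary~\ref{cor:uniform}, $a_i=0<a_j$. So $j\in\cR_i$ and $i\notin\cR_j$. The height $\varrho^{-11}\Phi_{ij}$ is close to $\frac4{27}$. A path to any third well must cross $\partial\Omega$, where $\varrho^{-11}U\ge\frac12$. Hence $D_i^*=\Phi_{ij}<D_i$ and $D_j^\le=\Phi_{ij}<D_j^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loglog}}

Apply Lemma~\ref{lem:real} to
\[
V=vw+u^2(v+w)-u^4-v^3+2(u^5+v^5+w^5).
\]
Let $V_\pm$ be the same polynomial with $2\pm\frac1{10}$ in place of the coefficient $2$. Choose $R$ so that $V_-\ge1$ for $|z|\ge R/2$. Fix $\varrho$ so small that $V_-\le\widetilde V\le V_+$ for $|z|\le R$, and that $U\ge\varrho^{11}$ on the part of $\Omega$ where $|z|\ge R/2$ or $|q|\ge r_1/2$. Put $\varepsilon=1/(N\varrho^{11})$ and $L=\log\log N$.

\emph{Step 1: The wells.}
On $\{v\le u/2\}$ we have $v^3\le u^2v/4$. So there $V$ is minimal exactly on the circle $\{u=\frac25,\ v=w=0\}$, with value $-16/3125$ and positive definite normal Hessian. Restricting to the slice $z_1>0$ shows that, for small $\varrho$, $\widetilde V$ also has a unique minimizing orbit there, and that it is nondegenerate. This is our well $\cY_i$. No rival meets $\Omega\cap\{v\le u/2\}$, since rivals have energy at most $f_i$. With $n'=\dim q$,
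\begin{equation}\label{eq:exmass}
\int_{O_i}e^{-NU}\asymp N^{-(n'+5)/2}e^{-Nf_i}.
\end{equation}
We have $V_+<0$ on the $u$-axis for $0<u\le\frac25$, and on the $v$-axis for $0<v\le\frac12$. Let $S$ and $S'$ be the components of $\{\widetilde V<0\}$ that contain these two sets. Then $S$ contains $\cY_i$. Since $V_+(0,\frac12,0)<-\frac1{20}$, $S'$ contains a well of lower energy, which is a rival.

We claim that
\begin{equation}\label{eq:excap}
\mathsf c_N\asymp N^{-n'/2}\varepsilon/L.
\end{equation}
Given this, \eqref{eq:finite} and \eqref{eq:exmass} yield $T_N\asymp N^{-1/2}Le^{-Nf_i}$. Then \eqref{eq:poly} forces $D_i^*=-f_i$, and the theorem follows.

\emph{Step 2: The upper bound in \eqref{eq:excap}.}
Put $\Lambda(u)=1+\log(\varepsilon^{1/4}/u)$. Let $\gamma=0$ for $u\le\varepsilon^{2/7}$, $\gamma=1$ for $u\ge\varepsilon^{1/4}$, and
\[
\gamma(u)=1-\frac{\log\Lambda(u)}{\log\Lambda(\varepsilon^{2/7})}
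\]
in between. The denominator is asymptotic to $L$. Use the test function $\gamma(u)\chi(v/u)\chi_0$, with smooth cutoffs $\chi$ and $\chi_0$. We take $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. We take $\chi_0$ supported in $\Omega$, with $\chi_0=1$ where $|z|\le R/2$ and $|q|\le r_1/2$. By Step~1 this function is admissible.

The term with $\nabla\chi_0$ is exponentially small. The term with $\nabla\chi$ is supported where $u/4\le v\le u/2$ and $u\ge\varepsilon^{2/7}$. There
\[
V_-\ge u^3\bigl(\tfrac3{16}-u+\tfrac{19}{10}u^2\bigr)\ge u^3/20\ge\varepsilon^{6/7}/20,
\]
so this term is smaller than any power of $\varepsilon$. On the support of the term with $\gamma'$, we have $V_-\ge vw+a(v+w)-\varepsilon$ with $a=\frac34u^2$, and
\[
\int_0^\infty\!\!\int_0^\infty e^{-(vw+a(v+w))/\varepsilon}\dd w\dd v=\varepsilon\int_0^\infty\frac{e^{-av/\varepsilon}}{v+a}\dd v\le C\varepsilon\Lambda(u).
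\]
Lebesgue measure on $\mathbb C^3$ projects to $\pi^3\dd u\dd v\dd w$, and integration in $q$ gives a factor $CN^{-n'/2}$. So this term is at most
\[
CN^{-n'/2}\varepsilon\int u\,\gamma'(u)^2\Lambda(u)\dd u\le CN^{-n'/2}\varepsilon/L.
\]

\emph{Step 3: The lower bound in \eqref{eq:excap}.}
Restrict an admissible function to the slices with $|q|\le N^{-1/2}$. It is enough to show that
\[
E:=\int_{|z|<R}|\nabla g|^2e^{-\widetilde V/\varepsilon}\dd z\ge c\varepsilon/L
\]
whenever $g=1$ on a fixed ball in $S$ and $g=0$ on a fixed ball in $S'$.

Average $g$ over the three phases, and use the coordinates $p=(\log u,\log v,\log w)$. Averaging does not increase the energy for the weight $e^{-V_+/\varepsilon}\le e^{-\widetilde V/\varepsilon}$. In these coordinates the three squared derivatives carry the factors $vw$, $uw$ and $uv$. Average once more, over balls of a small fixed radius in $p$, and call the result $\Psi$. Let $\Sigma$ be a segment or a planar triangle such that $V_+\le C\varepsilon$ and $v,w\le Cu$ within that radius of $\Sigma$. Jensen's inequality gives
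\begin{equation}\label{eq:trace}
\sup_\Sigma vw|\nabla\Psi|^2+\int_\Sigma vw|\nabla\Psi|^2\le CE,
\end{equation}
where the integral is with respect to length or area.

For a small fixed $u_0$, consider the two sets of points $(u,v,w)$ given by
\[
\Sigma_1=\{(u,u^2/8,u^2/8):\varepsilon^{1/4}\le u\le u_0\},\qquad
\Sigma_2=\{(v/2,v,v^2/4):\varepsilon^{1/3}\le v\le u_0\}.
\]
They are segments in the coordinates $p$. On them $V_+$ equals $-\frac{47}{64}u^4+O(u^5)$ and $-\frac12v^3+O(v^4)$, respectively, and it stays negative within a small fixed distance in $p$. Also $\int_{\Sigma_k}(vw)^{-1}\le C/\varepsilon$. By \eqref{eq:trace} and Cauchy--Schwarz, $\Psi$ oscillates by at most $C\sqrt{E/\varepsilon}$ on each.

The outer endpoints of $\Sigma_1$ and $\Sigma_2$ lie in $S$ and $S'$: shrink $(v,w)$, respectively $(u,w)$, to zero within $\{V_+<0\}$. On $S\cup S'$ we have $e^{-\widetilde V/\varepsilon}\ge1$. Poincar\'e's inequality on fixed subdomains therefore gives $\Psi=1+O(\sqrt E)$ at the first outer endpoint, and $\Psi=O(\sqrt E)$ at the second.

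The inner endpoints are at bounded distance in $p$ from the vertices $p_1$ and $p_2$ of the triangle $\Sigma_3$ with vertices
\[
p_1=(\tfrac14,\tfrac12,\tfrac12)\log\varepsilon,\qquad
p_2=(\tfrac13,\tfrac13,\tfrac23)\log\varepsilon,\qquad
p_3=(\tfrac13,\tfrac12,\tfrac12)\log\varepsilon.
\]
On $\Sigma_3$ we have $vw=\varepsilon$, $u^2v\le\varepsilon$ and $w\le v\le u\le\varepsilon^{1/4}$. So \eqref{eq:trace} applies to $\Sigma_3$, and also to the two bounded connecting segments, on which $\Psi$ changes by $O(\sqrt{E/\varepsilon})$. The triangle has a fixed shape and diameter of order $\log N$. Averaging along the segments from $p_k$ to the points of $\Sigma_3$ gives
\[
|\Psi(p_1)-\Psi(p_2)|\le C\sum_{k=1}^2\int_{\Sigma_3}\frac{|\nabla\Psi(p)|}{|p-p_k|}\dd p\le C\sqrt{EL/\varepsilon}.
\]
Here we used the supremum in \eqref{eq:trace} for $|p-p_k|\le1$, and Cauchy--Schwarz elsewhere. Adding the oscillations gives $1\le C\sqrt{EL/\varepsilon}$. This proves \eqref{eq:excap} and the theorem.\qed

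\end{document}
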